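\documentclass{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{shortassumption}{A\!\!}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\e}{\epsilon}
\newcommand{\myRe}{\operatorname{Re}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\med}{\operatorname{median}}
\newcommand{\tpilot}{\hat{t}_{\textup{pilot}}}
\newcommand{\topt}{\hat{t}_{\textup{opt}}}
\newcommand{\wto}{\xrightarrow{\ w\ }}

\begin{document}

\begin{center}
{\LARGE\textbf{Unknown Sparsity in Compressed Sensing:\\[0.15cm]
An Elementary Proof of the Uniform CLT}}

\vspace*{.25in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

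\begin{abstract}
The sparsity of a signal $x\in\R^p$ can be measured by ratios of its $\ell_q$ norms, and for $q\in(0,2]$ these norms can be estimated from noisy $q$-stable projections. Lopes (2015) proved that an estimator of $\|x\|_q^q$ built from the empirical characteristic function is asymptotically normal, even when its tuning parameter is chosen from the same data. The proof of this uniform central limit theorem (CLT) rests on Marcus's functional CLT, a continuity criterion of Cs\"org\H{o}, and the functional delta method.

We give a short proof that needs none of these results, and uses no chaining, entropy, symmetrization, or truncation. The randomness of the tuning parameter is handled with the Gamma integral, H\"older's inequality, and the bound $e^{s-s^2}\leq 1+s+s^2$. What remains is the scalar CLT for bounded variables. The argument also weakens the hypotheses: any fractional moment of the noise suffices, the noise-to-signal ratio may converge at any rate, and the roots of the noise characteristic function need not be isolated. For completeness, we derive the associated confidence intervals, and give a brief proof of a sharper form of the lower bound for deterministic measurements.
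\end{abstract}

\section{Introduction}\label{sec:intro}

In compressed sensing, a signal $x\in\R^p$ is observed through $n$ noisy linear measurements
\begin{equation}
y=Ax+\sigma\e,
\end{equation}
where the user designs $A\in\R^{n\times p}$, and $p$ may be far larger than $n$. The number of measurements needed for recovery depends on how sparse $x$ is, which is seldom known in advance. Lopes~\cite{Lop13,Lop15} proposed to estimate the \emph{numerical sparsity}
\begin{equation}
s_q(x):=\Big(\frac{\|x\|_q}{\|x\|_1}\Big)^{\frac{q}{1-q}},\qquad x\neq 0,
\end{equation}
with the values at $q\in\{0,1,\infty\}$ understood as limits. This is the exponential of the R\'enyi entropy of the probability vector $(|x_j|/\|x\|_1)_{j\leq p}$. It is therefore non-increasing in $q$, and runs from $s_0(x)=\|x\|_0$ to $s_\infty(x)=\|x\|_1/\|x\|_\infty$. Inference for $s_q(x)$ is founded on a uniform CLT for an estimator of $\|x\|_q^q$~\cite[Theorem 2]{Lop15}, and our aim is to prove that theorem by elementary means.

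\subsection{Motivation and the role of the tuning parameter}

The estimator is a smooth function of the average $\frac1n\sum_j\cos(ty_j)$, so its asymptotic normality is routine when $t$ is deterministic. However, a good value of $t$ depends on $\|x\|_q$ and has to be estimated. The theorem allows the estimate $\hat t$ to depend on the sample in any way, provided that it converges in probability after rescaling, however slowly. One must therefore control the centered average at all nearby values of $t$ at once.

The obvious approach is to differentiate in $t$. This multiplies the $j$th summand by $y_j$, which has infinite variance when $q<2$. We take instead a derivative of small \emph{fractional} order $\theta$. It multiplies the summand by a factor of size $(1+y_j^2)^{\theta/2}$, which is square integrable, and it is inverted by a single explicit integral.

\subsection{Contributions}

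\paragraph{A short proof of the uniform CLT.} The whole proof of Theorem~\ref{clt} is in Appendix~\ref{app:proc}. Its main step is Lemma~\ref{holder}, a finite-sample H\"older bound for the empirical characteristic function, which we prove from scratch. The only outside results used in that appendix, beyond basic calculus and probability, are the scalar Lindeberg CLT and the existence of a density and of fractional moments for stable laws.

\paragraph{Weaker assumptions.} In~\cite{Lop15}, the noise has a finite first moment, its characteristic function has isolated roots, and the noise-to-signal ratio converges at rate $o(n^{-1/2})$. The first and third conditions are used there to compare a triangular array with a single i.i.d.\ sequence. Lemma~\ref{holder} applies directly to each row of the array. As a result, Theorem~\ref{clt} asks only for a fractional moment and for convergence of the ratio.

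\paragraph{The companion results.} We also prove the confidence statements of~\cite[Theorem 3 and Corollary 1]{Lop15}, so that they do not depend on any lemma of that paper. Separately, we raise the minimax lower bounds of~\cite[Theorem 4]{Lop15} to $(p-n-1)/(p-n+1)$ for every $q\in[0,\infty]$. Neither part is needed for Theorem~\ref{clt}.

\subsection{Related work}\label{sec:related}

\paragraph{Estimating unknown sparsity.} The model, the estimator, the tuning procedure, and the variance formula below are all due to Lopes~\cite{Lop15}, who builds on sketching with stable laws~\cite{Ind06}. Zhou and Yu~\cite{ZY17} extend the method to block sparsity, and refer to~\cite{Lop15} for the proof of the CLT. We are not aware of another proof of that theorem in the literature.

\paragraph{Empirical characteristic functions.} The original proof obtains weak convergence in a space of continuous functions from the theorems of Marcus~\cite{Mar81} and Cs\"org\H{o}~\cite{Cso81}. These results cover much heavier tails than the ones arising here. When a fractional moment is available, there is a standard shortcut. One combines the bound $|\cos(cy)-\cos(c'y)|\leq 2|y|^\theta|c-c'|^\theta$, valid for $0<\theta\leq1$, with the Jain--Marcus theorem~\cite{JM75} or the bracketing CLT~\cite[Chapter 19]{vdV98}. That route leaves the main work to the cited theorem, whose proof needs chaining together with symmetrization or truncation. Bounds like Lemma~\ref{holder} can also be obtained by such methods, and what we contribute is a direct argument.

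\paragraph{Fractional integration and exponential inequalities.} Both ingredients of our argument have precedents. Hardy and Littlewood~\cite{HL28} showed that a fractional integral of order $\theta\in(1/m,1)$ maps $L^m$ to H\"older continuous functions. The use of this fact to prove regularity of a random process is the factorization method of Da Prato, Kwapie\'n and Zabczyk~\cite{DKZ87}. Also close in spirit is Zinn's derivation of the Jain--Marcus theorem from maps of type 2~\cite{Zin77}. Our exponential bound is a crude version of an inequality of Delyon~\cite{Del09}; see also Bercu and Touati~\cite{BT08}. The point of combining the two ideas is that the fractional derivative of $e^{icy}$ has a modulus that does not depend on $c$, so that one random variable normalizes the entire process.

\subsection{Outline}
Section~\ref{sec:proc} describes the estimator and states the uniform CLT. Section~\ref{results} treats confidence intervals, and Section~\ref{sec:neg} treats deterministic measurements. The proofs follow in three appendices, in the same order.

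\section{Estimation of $\|x\|_q^q$ and the uniform CLT}\label{sec:proc}

\subsection{The deconvolution model}

Fix $q\in(0,2]$ and write $i=\sqrt{-1}$. Let $S$ denote a symmetric $q$-stable variable with $\E e^{itS}=e^{-|t|^q}$. We use two textbook facts~\cite[Chapter 1]{ST94}: $S$ has an everywhere positive density, and $\E|S|^b<\infty$ for $0<b<q$. The observations are
\begin{equation}\label{model}\tag{M}
y_j=\langle a_j,x\rangle+\sigma\e_j,\qquad j=1,\dots,n.
\end{equation}

\paragraph{Model assumptions.} The signal $x$ is non-zero. The entries of $a_1,\dots,a_n$ are independent copies of $\gamma_qS$. The noise variables $\e_j$ are i.i.d., symmetric about $0$, and independent of the $a_j$, with $\E|\e_1|^\beta<\infty$ for some $\beta>0$. Their characteristic function $\varphi_0$, which is real, and the constants $\sigma,\gamma_q>0$ are known.

\paragraph{Asymptotics.} Limits are taken along a sequence of models with $n\to\infty$. The index $q$ and the law of $\e_1$ stay fixed. The quantities $p$, $x$, $\sigma$, and $\gamma_q$ may vary, subject only to the following condition.

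\begin{shortassumption}\label{rho}
The noise-to-signal ratio $\rho_q:=\sigma/(\gamma_q\|x\|_q)$ converges to some $\bar\rho_q\in[0,\infty)$.
\end{shortassumption}

\subsection{The estimator and its limiting distribution}

By independence,
\begin{equation}\label{chf}
\E e^{ity_j}=\exp\big(-\gamma_q^q|t|^q\|x\|_q^q\big)\,\varphi_0(\sigma t).
\end{equation}
Replacing the left side with the real part of its empirical version, and solving for $\|x\|_q^q$, gives the estimator
\begin{equation}\label{nuhat}
\hat\nu_q(t):=\frac{-1}{\gamma_q^q|t|^q}\log\bigg|\frac{\frac1n\sum_{j=1}^n\cos(ty_j)}{\varphi_0(\sigma t)}\bigg|.
\end{equation}
Throughout, a statistic may be assigned any value where its formula is undefined. The proofs show that this happens with probability tending to $0$. For $c>0$ and $\rho\geq0$, define
\begin{equation}\label{varformula}
v_q(c,\rho):=\frac{1}{c^{2q}}\bigg(\frac{e^{2c^q}+\varphi_0(2\rho c)\,e^{(2-2^q)c^q}}{2\varphi_0(\rho c)^2}-1\bigg),
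\end{equation}
with $v_q(c,\rho):=\infty$ when $\varphi_0(\rho c)=0$.

\begin{theorem}[Uniform CLT]\label{clt}
Fix $q\in(0,2]$, and suppose that~\eqref{model} and \textbf{A\ref{rho}} hold. Let $\hat t$ be any statistic such that $\hat t\gamma_q\|x\|_q\to_P c_0$, where $c_0>0$ and $\varphi_0(\bar\rho_qc_0)\neq0$. Then $v_q(c_0,\bar\rho_q)>0$, and
\begin{equation}
\sqrt n\,\Big(\frac{\hat\nu_q(\hat t\,)}{\|x\|_q^q}-1\Big)\wto N\big(0,v_q(c_0,\bar\rho_q)\big).
\end{equation}
\end{theorem}

\paragraph{Remarks.} The hypotheses of~\cite[Theorem 2]{Lop15} imply these, and the conclusion is the same. The next lemma accounts for the randomness of $\hat t$. Its constant does not depend on $n$, and depends on the distribution only through a moment bound.

\begin{lemma}[H\"older bound]\label{holder}
Let $m\geq3$ be an integer, and let $Y_1,\dots,Y_n$ be i.i.d.\ real random variables with $\E(1+Y_1^2)^{2/m}\leq M<\infty$. Put
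\begin{equation}\label{Zdef}
Z(c):=\frac1{\sqrt n}\sum_{j=1}^n\big(\cos(cY_j)-\E\cos(cY_j)\big).
\end{equation}
Then there is a random variable $K\geq0$, whose mean is bounded by a constant depending only on $m$ and $M$, such that
\begin{equation}\label{holderbound}
\big|e^{-c}Z(c)-e^{-c'}Z(c')\big|\leq K|c-c'|^{1/m}\qquad\text{for all }c,c'\geq0.
\end{equation}
\end{lemma}

\section{Results for confidence intervals}\label{results}

\subsection{Selection of the tuning parameter}

We recall the procedure of~\cite{Lop15}. Let $I_q:=(0,\infty)$ for $q<2$, and let $I_2:=[\varepsilon_2,\infty)$ for a fixed $\varepsilon_2>0$. Let $c^\star(\rho)$ be a measurable choice of minimizer of $v_q(\cdot,\rho)$ over $I_q$. (Appendix~\ref{app:results} shows that minimizers exist.) Fix $\eta_0>0$ such that $\varphi_0>\frac12$ on $[0,\eta_0]$, and compute in turn
\begin{gather*}
\tpilot:=\min\Big\{\frac1{\med(|y_1|,\dots,|y_n|)},\ \frac{\eta_0}\sigma\Big\},\qquad
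\hat\lambda:=\gamma_q\,\hat\nu_q(\tpilot)^{1/q},\\
\hat\rho_q:=\sigma/\hat\lambda,\qquad
\topt:=c^\star(\hat\rho_q)/\hat\lambda,\qquad
\hat\omega_q:=v_q(c^\star(\hat\rho_q),\hat\rho_q).
\end{gather*}

\begin{shortassumption}\label{unique}
No two distinct points of $I_q$ minimize $v_q(\cdot,\bar\rho_q)$.
\end{shortassumption}

\noindent This is the uniqueness assumption of~\cite{Lop15}. In the setting of that paper the roots of $\varphi_0$ are isolated, so the points where $v_q=\infty$ add no minimizers.

\begin{proposition}[Consistency]\label{consist}
Under~\eqref{model}, \textbf{A\ref{rho}}, and \textbf{A\ref{unique}}, the number $\omega_q:=v_q(c^\star(\bar\rho_q),\bar\rho_q)$ lies in $(0,\infty)$, and
\[
\topt\gamma_q\|x\|_q\to_Pc^\star(\bar\rho_q),\qquad \hat\omega_q\to_P\omega_q.
\]
\end{proposition}

\subsection{Confidence intervals for $\|x\|_q^q$ and $s_q(x)$}

Fix $\alpha,\alpha'\in[0,\frac12]$, and write $z_{u}$ for the standard normal quantile of level $u$, with $z_1=\infty$.

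\begin{theorem}[Interval for $\|x\|_q^q$]\label{CI}
Fix $q\in(0,2]$, and suppose that~\eqref{model}, \textbf{A\ref{rho}}, and \textbf{A\ref{unique}} hold. Put $\hat\tau:=(\hat\omega_q/n)^{1/2}$. Then $\hat\tau^{-1}\big(\hat\nu_q(\topt)/\|x\|_q^q-1\big)\wto N(0,1)$, and
\[
\P\Big[(1-\hat\tau z_{1-\alpha})\,\hat\nu_q(\topt)\leq\|x\|_q^q\leq(1+\hat\tau z_{1-\alpha'})\,\hat\nu_q(\topt)\Big]\to1-\alpha-\alpha'.
\]
\end{theorem}

To estimate $s_q(x)$ for $q\neq1$, take two independent samples from~\eqref{model}, with stable indices $q$ and $1$ and sizes $n_q$ and $n_1$. Computing $\topt$ separately in each sample, set
\[
\hat s_q(x):=\hat\nu_q(\topt)^{\frac1{1-q}}\big/\,\hat\nu_1(\topt)^{\frac q{1-q}}.
\]

\begin{corollary}[Interval for $s_q(x)$]\label{CIs}
Fix $q\in(0,2]\setminus\{1\}$. Suppose that both samples satisfy the conditions of Theorem~\ref{CI}, and that $\pi_q:=n_q/(n_1+n_q)\to\bar\pi_q\in(0,1)$. Put
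\[
\hat\vartheta_q:=\frac1{(1-q)^2}\Big(\frac{\hat\omega_q}{\pi_q}+\frac{q^2\,\hat\omega_1}{1-\pi_q}\Big),\qquad
\hat\tau:=\Big(\frac{\hat\vartheta_q}{n_1+n_q}\Big)^{1/2}.
\]
Then $\hat\tau^{-1}\big(\hat s_q(x)/s_q(x)-1\big)\wto N(0,1)$, and
\[
\P\Big[(1-\hat\tau z_{1-\alpha})\,\hat s_q(x)\leq s_q(x)\leq(1+\hat\tau z_{1-\alpha'})\,\hat s_q(x)\Big]\to1-\alpha-\alpha'.
\]
\end{corollary}

\section{Deterministic measurement matrices}\label{sec:neg}

Lopes also showed that a fixed matrix with $n\ll p$ cannot give small relative error for all signals, even without noise. His two-point argument uses a Gaussian vector in the null space of $A$. We keep the two points, but use a vertex of the section of a cube by that null space. This device is classical in the theory of widths; see~\cite{Pie74} and~\cite[Chapter VI]{Pin85}.

\begin{theorem}\label{minimax}
For $n<p$ and every $q\in[0,\infty]$,
\[
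\inf_{A\in\R^{n\times p}}\ \inf_{\delta:\R^n\to\R}\ \sup_{x\neq0}\ \Big|\frac{\delta(Ax)}{s_q(x)}-1\Big|\ \geq\ \frac{p-n-1}{p-n+1}.
\]
\end{theorem}

\paragraph{Remarks.} With $d=p-n$, the bounds in~\cite[Theorem 4]{Lop15} are
\[
\frac{(d/p)^2}{2\pi e}-\frac1{2p}\quad(q\leq2),\qquad\qquad
\frac{d/p}{\sqrt{2\pi e}\,\big(1+\sqrt{16\log(2p)}\big)}-\frac1{2p}\quad(q>2).
\]
Each is at most $\frac{d-1}{2p}\leq\frac{d-1}{d+1}$, so Theorem~\ref{minimax} implies both. The new bound is asymptotically exact as $d\to\infty$, because the rule $\delta\equiv0$ has relative error $1$.

\appendix

\section{Proofs for Section~\ref{sec:proc}}\label{app:proc}

\subsection{Lemma~\ref{holder} -- H\"older bound}

\noindent\emph{Proof.} We write $e^{-c}Z(c)$ as an integral of a second process $W$ against a deterministic kernel, apply H\"older's inequality, and then bound $W$ one point at a time.

\paragraph{The Gamma integral.} Put $\theta:=2/m$. Let $k(s):=s^{\theta-1}/\Gamma(\theta)$ for $s>0$, and $k(s):=0$ otherwise. For real $y$, the formula for the characteristic function of the Gamma distribution reads
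\[
\int_0^\infty k(s)e^{-(1-iy)s}\,ds=(1-iy)^{-\theta},
\]
with the principal power. For $c\geq0$, substitute $s=u-c$, multiply by $(1-iy)^\theta e^{-(1-iy)c}$, and take real parts. This gives
\[
e^{-c}\cos(cy)=\int_0^\infty k(u-c)f_u(y)\,e^{-u}du,\qquad\text{where}\quad f_u(y):=\myRe\big[(1-iy)^\theta e^{iuy}\big].
\]
Note that $f_u(y)^2\leq(1+y^2)^\theta$ for every $u$. In particular $\E|f_u(Y_1)|\leq\sqrt M$, and Fubini's theorem yields
\begin{equation}\label{rep}
e^{-c}Z(c)=\int_0^\infty k(u-c)W(u)\,e^{-u}du,\qquad\text{where}\quad W(u):=\frac1{\sqrt n}\sum_{j=1}^n\big(f_u(Y_j)-\E f_u(Y_j)\big).
\end{equation}

\paragraph{H\"older's inequality.} Let $\|\cdot\|_m$ be the $L^m$ norm for the probability measure $e^{-u}du$ on $(0,\infty)$, and let $r:=m/(m-1)$. For $c\geq0$ and $c'=c+h$ with $h>0$, line~\eqref{rep} and the bound $e^{-u}\leq1$ give
\[
\big|e^{-c}Z(c)-e^{-c'}Z(c')\big|\leq\Big(\int_0^\infty|k(u-c)-k(u-c')|^r\,du\Big)^{1/r}\|W\|_m=C_m\,h^{1/m}\,\|W\|_m.
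\]
Here we substituted $u=c+hs$, used $\theta-1+1/r=1/m$, and set $C_m^r:=\int_0^\infty|k(s)-k(s-1)|^rds$. This integral is finite, since the singularities at $0$ and $1$ have exponent $(\theta-1)r=-\frac{m-2}{m-1}>-1$, and the integrand is $O(s^{(\theta-2)r})=O(s^{-2})$ at infinity. Hence~\eqref{holderbound} holds with $K:=C_m\|W\|_m$.

\paragraph{The mean of $K$.} Since $e^{-s+s^2}\geq1-s+s^2$ and $(1+s+s^2)(1-s+s^2)=1+s^2+s^4\geq1$, we have
\[
e^{s-s^2}\leq1+s+s^2\qquad\text{for all }s\in\R.
\]
Let $V:=\frac1n\sum_j(1+Y_j^2)^\theta$, which does not depend on $u$ and has mean at most $M$. Fix $u$ and a sign, and put $\xi_j:=\pm f_u(Y_j)/\sqrt n$. Then $\sum_j\xi_j^2\leq V$, so by independence,
\[
\E e^{\pm W(u)-V}\ \leq\ \prod_{j=1}^ne^{-\E\xi_j}\,\E e^{\xi_j-\xi_j^2}\ \leq\ \prod_{j=1}^ne^{-\E\xi_j}\big(1+\E\xi_j+\E\xi_j^2\big)\ \leq\ \prod_{j=1}^ne^{\E\xi_j^2}\ \leq\ e^M.
\]
Write $s_+=\max(s,0)$. As $s_+^m\leq m!\,e^s$, it follows that $\E(|W(u)|-V)_+^m\leq2\,m!\,e^M$ for every $u$. The triangle inequality, followed by Jensen's inequality and Fubini's theorem, now gives
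\[
\E\|W\|_m\ \leq\ \E V+\E\big\|(|W|-V)_+\big\|_m\ \leq\ M+(2\,m!\,e^M)^{1/m},
\]
which bounds $\E K$ in terms of $m$ and $M$.\qed

\subsection{Theorem~\ref{clt} -- Uniform CLT}\label{app:clt}

\noindent\emph{Proof.} Put $Y_j:=y_j/(\gamma_q\|x\|_q)$ and $\hat c:=\hat t\gamma_q\|x\|_q$, and define $Z$ by~\eqref{Zdef}. By~\eqref{chf}, the $Y_j$ are i.i.d.\ copies of $S+\rho_q\e_1$, with $S$ independent of $\e_1$. For $c>0$ and $\rho\geq0$, the variable $\cos(c(S+\rho\e_1))$ has mean and variance
\[
\psi(c,\rho):=e^{-c^q}\varphi_0(\rho c)\qquad\text{and}\qquad w(c,\rho):=\tfrac12+\tfrac12\psi(2c,\rho)-\psi(c,\rho)^2.
\]
We have $w(c,\rho)>0$, because $S+\rho\e_1$ has a density and the level sets of the cosine are countable. Formula~\eqref{varformula} can be written as
\begin{equation}\label{ratio}
v_q(c,\rho)=\frac{w(c,\rho)}{c^{2q}\,\psi(c,\rho)^2},
\end{equation}
and so $v_q>0$.

\paragraph{Replacing $\hat c$ with $c_0$.} Fix an integer $m$ with $b:=4/m<\min(1,q,\beta)$. Then
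\[
\E(1+Y_1^2)^{2/m}\leq1+\E|S|^b+\rho_q^b\,\E|\e_1|^b,
\]
which is bounded by \textbf{A\ref{rho}}. Thus Lemma~\ref{holder} applies, and $K=O_P(1)$ by Markov's inequality. On the event $\{\hat c>0\}$, whose probability tends to $1$,
\[
\big|Z(\hat c)-e^{\hat c-c_0}Z(c_0)\big|\leq e^{\hat c}K|\hat c-c_0|^{1/m}=o_P(1).
\]
The variables $\cos(c_0Y_j)$ are bounded by $1$, and their variance tends to $w(c_0,\bar\rho_q)>0$. The Lindeberg CLT gives $Z(c_0)\wto N(0,w(c_0,\bar\rho_q))$, and therefore
\begin{equation}\label{Zlimit}
Z(\hat c)\wto N\big(0,w(c_0,\bar\rho_q)\big).
\end{equation}

\paragraph{Taking the logarithm.} By continuity, $\psi(\hat c,\rho_q)\to_P\psi(c_0,\bar\rho_q)\neq0$. Hence
\[
D:=\frac{Z(\hat c)}{\sqrt n\,\psi(\hat c,\rho_q)}=O_P(n^{-1/2}).
\]
With probability tending to $1$, we have $\frac1n\sum_j\cos(\hat ty_j)=\psi(\hat c,\rho_q)(1+D)=e^{-\hat c^{\,q}}\varphi_0(\sigma\hat t\,)(1+D)$. Inserting this into~\eqref{nuhat},
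\[
\sqrt n\,\Big(\frac{\hat\nu_q(\hat t\,)}{\|x\|_q^q}-1\Big)=-\frac{\sqrt n\,\log|1+D|}{\hat c^{\,q}}=-\frac{Z(\hat c)}{c_0^q\,\psi(c_0,\bar\rho_q)}+o_P(1).
\]
The theorem follows from~\eqref{Zlimit} and~\eqref{ratio}.\qed

\section{Proofs for Section~\ref{results}}\label{app:results}

\subsection{Proposition~\ref{consist} -- Consistency}

\noindent\emph{Proof.} We keep the notation of Appendix~\ref{app:clt}. The outline follows~\cite{Lop15}, with formula~\eqref{ratio} replacing the case analysis of the variance function.

\paragraph{The minimizer.} The numerator in~\eqref{ratio} is continuous and positive, and the denominator is continuous and non-negative. So $v_q$ is a continuous map from $(0,\infty)\times[0,\infty)$ to $(0,\infty]$. By symmetry of the noise, the conditional mean of $\cos(c(S+\rho\e_1))$ given $S$ is $\varphi_0(\rho c)\cos(cS)$. Taking a conditional mean cannot increase the variance, so $w(c,\rho)\geq\varphi_0(\rho c)^2w(c,0)$, and
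\[
v_q(c,\rho)\ \geq\ v_q(c,0)=c^{-2q}\big(\tfrac12e^{2c^q}+\tfrac12e^{(2-2^q)c^q}-1\big)\ \geq\ (2-2^{q-1})\,c^{-q}.
\]
The middle expression tends to $\infty$ as $c\to\infty$. When $q<2$, the last one tends to $\infty$ as $c\to0$. Thus, for each finite $B$, the sets $\{c\in I_q:v_q(c,\rho)\leq B\}$ lie in a compact subset of $I_q$ that does not depend on $\rho$. In particular, minimizers exist. (If $v_q(\cdot,\rho)\equiv\infty$ on $I_q$, then every point is one.) Assumption \textbf{A\ref{unique}} excludes that case at $\bar\rho_q$, so $\omega_q\in(0,\infty)$.

Now let $\rho_\ell\to\bar\rho_q$ be any sequence in $[0,\infty)$. Then
\[
v_q(c^\star(\rho_\ell),\rho_\ell)\leq v_q(c^\star(\bar\rho_q),\rho_\ell)\to\omega_q.
\]
Hence the points $c^\star(\rho_\ell)$ eventually lie in a compact subset of $I_q$, and each of their limit points minimizes $v_q(\cdot,\bar\rho_q)$. By \textbf{A\ref{unique}}, the function $c^\star$ is continuous at $\bar\rho_q$.

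\paragraph{The pilot value.} Since $S+\bar\rho_q\e_1$ has a positive density, the distribution function $F$ of $|S+\bar\rho_q\e_1|$ is continuous and strictly increasing on $[0,\infty)$. Let $\mu>0$ be its median. At each fixed $s$, the empirical distribution function of the $|Y_j|$ has mean tending to $F(s)$ and variance at most $1/n$. Taking $s$ on either side of $\mu$ shows that $\med(|Y_1|,\dots,|Y_n|)\to_P\mu$. Therefore
\[
\tpilot\gamma_q\|x\|_q\to_Pc_0:=\min\{1/\mu,\ \eta_0/\bar\rho_q\}\in(0,\infty),
\]
where $\eta_0/0:=\infty$. As $\bar\rho_qc_0\leq\eta_0$, we have $\varphi_0(\bar\rho_qc_0)>\frac12$. Theorem~\ref{clt} then gives $\hat\lambda/(\gamma_q\|x\|_q)\to_P1$, and so $\hat\rho_q\to_P\bar\rho_q$. Both claimed limits follow from the continuity of $c^\star$ at $\bar\rho_q$ and the continuity of $v_q$.\qed

\subsection{Theorem~\ref{CI} and Corollary~\ref{CIs} -- Confidence intervals}

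\noindent\emph{Proof.} Let $R_q:=\hat\nu_q(\topt)/\|x\|_q^q$. Since $\omega_q<\infty$, we have $\varphi_0(\bar\rho_qc^\star(\bar\rho_q))\neq0$. Proposition~\ref{consist} and Theorem~\ref{clt} give $\sqrt n(R_q-1)\wto N(0,\omega_q)$, and Slutsky's lemma gives the normal limit in Theorem~\ref{CI}.

In the corollary, $R_q$ and $R_1$ are independent, and $\hat s_q(x)/s_q(x)=R_q^{1/(1-q)}R_1^{-q/(1-q)}$. A first-order Taylor expansion at $(1,1)$ shows that $\sqrt{n_1+n_q}\,(\hat s_q(x)/s_q(x)-1)$ has a centered normal limit with variance
\[
\frac1{(1-q)^2}\Big(\frac{\omega_q}{\bar\pi_q}+\frac{q^2\omega_1}{1-\bar\pi_q}\Big).
\]
This is the limit in probability of $\hat\vartheta_q$, which proves the normal limit in Corollary~\ref{CIs}.

In either result, let $R$ be the ratio of the estimate to its target. Then $R\to_P1$, and
\[
T:=\hat\tau^{-1}(1/R-1)=-R^{-1}\hat\tau^{-1}(R-1)\wto N(0,1).
\]
When $R>0$, the stated interval covers its target exactly when $-z_{1-\alpha}\leq T\leq z_{1-\alpha'}$. The probability of this event tends to $1-\alpha-\alpha'$.\qed

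\section{Proofs for Section~\ref{sec:neg}}

\noindent\emph{Proof of Theorem~\ref{minimax}.} Fix $A$ and $\delta$, and let $d=p-n$. Let $\zeta$ maximize the Euclidean norm over the compact set $Q:=\ker(A)\cap[-1,1]^p$. Suppose that more than $n$ coordinates of $\zeta$ lie in $(-1,1)$. Then some non-zero $h\in\ker(A)$ is supported on those coordinates, and after scaling $h$ we have $\zeta\pm h\in Q$. One of these two points has larger norm than $\zeta$, a contradiction. So at least $d$ coordinates of $\zeta$ equal $\pm1$, which gives $\|\zeta\|_1\geq d$ and $\|\zeta\|_\infty=1$.

Let $e_1$ be the first coordinate vector, and let $\eta\in(0,1)$. The signals $\eta e_1$ and $\tilde x:=\zeta+\eta e_1$ are non-zero and have the same measurements, so they receive the same estimate $\delta_0$. Their sparsity levels are $s_q(\eta e_1)=1$ and
\[
s:=s_q(\tilde x)\geq s_\infty(\tilde x)\geq\frac{d-\eta}{1+\eta}.
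\]
If $\Delta$ is the worst-case relative error of $\delta$, then $s-1\leq|s-\delta_0|+|\delta_0-1|\leq\Delta(s+1)$. Thus $\Delta\geq(s-1)/(s+1)$. The right side is increasing in $s$, and letting $\eta\to0$ gives $\Delta\geq(d-1)/(d+1)$.\qed

\begin{thebibliography}{DKZ87}

\bibitem[BT08]{BT08} B.~Bercu and A.~Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.}, 18(5):1848--1869, 2008.

\bibitem[Cs\"o81]{Cso81} S.~Cs\"org\H{o}. Limit behaviour of the empirical characteristic function. \emph{Ann. Probab.}, 9(1):130--144, 1981.

\bibitem[Del09]{Del09} B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.}, 14:752--779, 2009.

\bibitem[DKZ87]{DKZ87} G.~Da Prato, S.~Kwapie\'n, and J.~Zabczyk. Regularity of solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics}, 23:1--23, 1987.

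\bibitem[HL28]{HL28} G.~H. Hardy and J.~E. Littlewood. Some properties of fractional integrals. I. \emph{Math. Z.}, 27:565--606, 1928.

\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53(3):307--323, 2006.

\bibitem[JM75]{JM75} N.~C. Jain and M.~B. Marcus. Central limit theorems for $C(S)$-valued random variables. \emph{J. Funct. Anal.}, 19:216--231, 1975.

\bibitem[Lop13]{Lop13} M.~E. Lopes. Estimating unknown sparsity in compressed sensing. In \emph{Proc. 30th International Conference on Machine Learning}, 2013. arXiv:1204.4227.

\bibitem[Lop15]{Lop15} M.~E. Lopes. Unknown sparsity in compressed sensing: Denoising and inference. arXiv:1507.07094, 2015. Theorem numbers refer to the version dated August 10, 2015.

\bibitem[Mar81]{Mar81} M.~B. Marcus. Weak convergence of the empirical characteristic function. \emph{Ann. Probab.}, 9(2):194--201, 1981.

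\bibitem[Pie74]{Pie74} A.~Pietsch. $s$-numbers of operators in Banach spaces. \emph{Studia Math.}, 51:201--223, 1974.

\bibitem[Pin85]{Pin85} A.~Pinkus. \emph{$n$-Widths in Approximation Theory}. Springer, 1985.

\bibitem[ST94]{ST94} G.~Samorodnitsky and M.~S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

\bibitem[vdV98]{vdV98} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem[Zin77]{Zin77} J.~Zinn. A note on the central limit theorem in Banach spaces. \emph{Ann. Probab.}, 5(2):283--286, 1977.

\bibitem[ZY17]{ZY17} Z.~Zhou and J.~Yu. Estimation of block sparsity in compressive sensing. arXiv:1701.01055, 2017.

\end{thebibliography}

\end{document}
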